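\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks
\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T^d}
\newcommand{\Sp}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\dd}{\mathrm d}
\newcommand{\DD}{\mathrm D}
\newcommand{\simplex}{\mathcal D}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\diag}{\operatorname{diag}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\begin{document}
\title[Maxwell--Stefan systems with thermal noise]{Global martingale solutions and large deviations for Maxwell--Stefan systems with thermal noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global martingale solutions are constructed for Maxwell--Stefan and related cross-diffusion systems with spatially correlated thermal noise, for any number of species and any space dimension. The noise is conservative, its coefficient is an exact square root of the Onsager matrix, and the stochastic integral is a $\theta$-integral with $\theta>1/2$. A large class of square roots is admissible at small noise intensity. Square roots obtained from Nash's embedding theorem are admissible at every intensity and, after smoothing near vacuum, also in the Stratonovich case. For $\theta>1/2$ and vanishing noise, all martingale solutions obey a full large deviation principle, with the rate function of macroscopic fluctuation theory, and a central limit theorem. The construction rests on the regularization of the entropy variable due to Braukhoff, Huber, and J\"ungel.
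\end{abstract}

\maketitle

\section{Introduction}

Diffusion in an ideal mixture of $n$ species is commonly modeled by the Maxwell--Stefan equations for the molar fractions $u=(u_1,\ldots,u_n)$, where $\sum_iu_i=1$:
\begin{equation}\label{1.MS}
 \pa_tu_i+\diver J_i=0,\qquad \na u_i=-\sum_{j\ne i}\frac{u_jJ_i-u_iJ_j}{D_{ij}},\qquad \sum_{i=1}^nJ_i=0,
\end{equation}
with constants $D_{ij}=D_{ji}>0$. Solving for the fluxes gives $J=-B(u)\na\log u$, where $B(u)$ is the Onsager matrix. Fluctuating hydrodynamics adds a random flux whose covariance is proportional to $B(u)$ \cite{BGDB14,Ott09}. On the torus $\T$, this leads to
\begin{equation}\label{1.eq}
 \dd u=\diver\big(B(u)\na\log u\big)\dd t+\sqrt{2\eta}\sum_{\alpha=1}^N\diver\big(\sigma^\alpha(u)\circ_\theta\dd W_K^\alpha\big),\qquad u(0)=u^0,
\end{equation}
together with the fluctuation--dissipation relation
\begin{equation}\label{1.fdr}
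 \sum_{\alpha=1}^N\sigma^\alpha(u)\otimes\sigma^\alpha(u)=B(u).
\end{equation}
Here $\eta>0$ plays the role of an inverse particle number, and the $W_K^\alpha$ are independent $\R^d$-valued cylindrical Wiener processes, cut off at wave number $K$. The parameter $\theta$ is the evaluation point of the stochastic integral: $\theta=0$, $1/2$, and $1$ give the It\^o, Stratonovich, and backward It\^o integrals.

For $n=2$, system \eqref{1.eq} is a scalar equation of Dean--Kawasaki type, for which existence and large deviations are known \cite{DFG20,FeGe23,FeGe24}. To our knowledge, both questions have been open for $n\ge3$. We answer them for all $\theta>1/2$.

Three obstacles separate the system from the scalar equation. First, there is no comparison principle and no kinetic formulation. Our only source of estimates is the entropy
\[
 H(u)=\int_{\T}\sum_{i=1}^nu_i\log u_i\,\dd x .
\]
Second, \eqref{1.fdr} forces $|\sigma_i|$ to behave like $\sqrt{u_i}$. The It\^o term in the entropy balance is then of the size $|\na\log u|^2$, while diffusion dissipates only $|\na\sqrt u|^2$. This term has to be cancelled by the drift contained in the $\theta$-integral, and the approximate scheme has to respect the cancellation. Third, the scalar proofs of the large deviation principle use the uniqueness of weak solutions to a controlled equation, and no such theorem is available for \eqref{1.MS}.

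Our approximate scheme is that of Braukhoff, Huber, and J\"ungel \cite{BHJ24}, who introduced it for population models with nonconservative Lipschitz noise. One writes $u=u(w)$ in terms of the entropy variable $w$ and evolves
\[
 v=u(w)+\eps(1-\Delta)^mw
\]
instead of $u$. The equation becomes a stochastic differential equation in $H^{-m}(\T)$, and $u(w)$ stays in the simplex. The associated regularized entropy has the gradient $w$, and its Hessian is dominated by that of $H$. Therefore, every pointwise cancellation between the drift and the It\^o term survives the approximation.

The cancellation itself has a geometric meaning. In the variable $\psi=\sqrt u$, the Onsager matrix is a smooth Riemannian metric on the unit sphere, and the $\sigma^\alpha$ correspond to vector fields. The cancellation is exact precisely when these fields are gradients. For gradient fields, \eqref{1.fdr} says that their potentials form an isometric immersion. Nash's theorem \cite{Nas56} thus provides a square root of $B$ for which no smallness of the noise is needed.

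For the large deviations, we replace uniqueness by two facts. Solutions are stable around smooth positive paths, and every path of finite cost is a limit of such paths with converging cost. The precise results are in Section \ref{sec.main}; they can be summarized in the following way.

\begin{theorem}[Informal statement]
Let $n\ge2$, $d\ge1$, and $\theta>1/2$. Then \eqref{1.eq}--\eqref{1.fdr} has a global martingale solution with values in the simplex if $\eta K^d$ is small, and for all $\eta$ and $K$ if $\sigma$ comes from an isometric embedding. If $u^0$ is smooth and positive, $K\to\infty$, and $\eta K^{d+2}\to0$, then any family of martingale solutions satisfies the large deviation principle with the rate function
\[
 I(u)=\frac14\int_0^T\big\|\pa_tu-\diver(B(u)\na\log u)\big\|_{-1,B(u)}^2\dd t .
\]
\end{theorem}

This is the rate function predicted by macroscopic fluctuation theory \cite{BDGJL15}. It depends neither on $\theta$ nor on the choice of the square root. In the Stratonovich case, we prove existence for all $\eta$ and $K$ when the square root is smoothed at small densities. The Stratonovich equation with an unsmoothed square root is not covered, and we do not prove uniqueness.

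Let us place these results in the literature. Global weak solutions to \eqref{1.MS} were found in \cite{JuSt13}, and weak--strong uniqueness was shown by relative entropy in \cite{HJT22}. Without a cut-off, the Dean--Kawasaki equation has only atomic solutions \cite{KLR19}. With correlated Stratonovich noise, its well-posedness and large deviations are due to Fehrman and Gess \cite{FeGe23,FeGe24} and, for the exclusion mobility, to Dirr, Fehrman, and Gess \cite{DFG20}; see \cite{JSW26} for singular interactions. All these works treat a single equation.

Cross-diffusion systems with nonconservative noise were solved in \cite{BHJ24,DHJKN21}. Closest to our existence theorem is the work of Huber \cite{Hub25}, who applied the scheme of \cite{BHJ24} to a population model with conservative noise and without volume constraint. The idea of strengthening the Stratonovich correction is taken from there and from \cite{GrKl}. Thermal noise has recently been analyzed for the incompressible Navier--Stokes--Fourier system \cite{GSW26} and, with a regularized square root, for the Landau equation \cite{DHW26}. Fluxes that are gradients in the entropy variables go back to Godunov \cite{God61}. Our large deviation proof follows the tilting and density method for particle systems \cite{KOV89,QRV99}; weak--strong uniqueness was used for a lower bound in \cite{GHW23}.

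Section \ref{sec.main} contains the assumptions and the theorems. The noise and regularization operators are studied in Section \ref{sec.op}. Approximate solutions are built in Section \ref{sec.approx}, and their limit is taken in Section \ref{sec.ex}. Section \ref{sec.ent} provides the entropy estimates from which the two limit theorems are derived in Section \ref{sec.lim}. Examples are given in Section \ref{sec.noise}, and the density lemma is proved in Appendix \ref{sec.app}.

\section{Notation and main results}\label{sec.main}

\subsection{Notation and stochastic framework}

Let $\T=\R^d/\mathbb Z^d$ and $Q_T=(0,T)\times\T$, where $T>0$ is arbitrary. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\T)$, and $A:A'$ for the Frobenius product. Set
\[
 \simplex=\Big\{u\in(0,1)^n:\sum_iu_i=1\Big\},
\]
and let $\Sp$ be the unit sphere of $\R^n$. Roots and logarithms act componentwise, and $\diver$ acts on rows. To a function $u$ with values in $\overline\simplex$ we associate
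\[
 \psi=\sqrt u\in\Sp,\qquad \Psi=\diag(\psi),\qquad z=2\na\psi\in\R^{n\times d},
\]
so that $\na u=\Psi z$. Bars and indices on $u$ are inherited by $\psi$, $\Psi$, and $z$. A vector or matrix is called {\em tangent} if its columns are orthogonal to $\psi$. In particular, $z$ is tangent. The projection onto $\psi^\perp$ is $P=\mathrm{Id}-\psi\otimes\psi$.

Let $K\ge1$, and let $(f_k)$ be the finite orthonormal family in $L^2(\T;\R^d)$ formed by the normalized fields $\cos(2\pi\xi\cdot x)e_a$ and $\sin(2\pi\xi\cdot x)e_a$ with $\xi\in\mathbb Z^d$, $|\xi|\le K$, and $1\le a\le d$. The orthogonal projection onto its span is $\Pi_K$. We set $W^\alpha_K=\sum_kf_k\beta^{\alpha k}$ with independent Brownian motions $\beta^{\alpha k}$. Then
\begin{equation}\label{2.fk}
 2\eta\sum_kf_k\otimes f_k=\kappa\,\mathrm{Id},\qquad \sum_kf_k\diver f_k=0,\qquad 2\eta\sum_k(\diver f_k)^2=\kappa'
\end{equation}
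with constants $0<\kappa\le C\eta K^d$ and $\kappa'\le C\eta K^{d+2}$.

\subsection{Assumptions}

We work under the following conditions.
\begin{itemize}
\item[(A1)] Initial datum: $u^0:\T\to\overline\simplex$ is measurable, and $\int_{\T}u_i^0\dd x>0$ for all $i$.
\item[(A2)] Onsager matrix: $B(u)=\Psi G(\psi)\Psi$, where $G\in C^\infty(\Sp;\R^{n\times n})$ is symmetric, $G(\psi)\psi=0$, and $\zeta\cdot G(\psi)\zeta\ge\lambda|\zeta|^2$ for some $\lambda>0$ and all tangent $\zeta$. Moreover, $G_{ij}(\psi)=0$ if $i\ne j$ and $\psi_i=0$.
\item[(A3)] Noise: $\sigma^\alpha(u)=\Psi X^\alpha(\psi)$ for smooth tangent vector fields $X^1,\ldots,X^N$ on $\Sp$.
\item[(A4)] Fluctuation--dissipation relation: $\sum_\alpha X^\alpha\otimes X^\alpha=G$.
\end{itemize}

\begin{remark}[Discussion of the assumptions]\rm
The Maxwell--Stefan system and its usual noise satisfy (A2)--(A4); see Section \ref{sec.noise}. Assumption (A4) implies \eqref{1.fdr}. The last condition in (A2) is used only in Lemma \ref{lem.dense}.
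\end{remark}

Let $\DD X^\alpha$ be the $n\times n$ matrix of the tangential derivative of $X^\alpha$, with $\DD X^\alpha\psi=0$. For $u\in\simplex$ we define
\[
 \Gamma_\alpha=\tfrac12\big(\Psi^{-1}\diag(X^\alpha)+\DD X^\alpha\big),\qquad
 \Omega_\alpha=\tfrac12P\big(\DD X^\alpha-(\DD X^\alpha)^T\big)P .
\]
The matrix $\Omega_\alpha$ is smooth on $\Sp$, and it vanishes if $X^\alpha$ is a gradient. We set
\[
 \omega^2=\max_{\psi\in\Sp,\,|\zeta|=1}\sum_\alpha|\Omega_\alpha\zeta|^2.
\]
For tangent $\zeta$, the chain rule gives $\DD\sigma^\alpha(u)\Psi\zeta=\Psi\Gamma_\alpha\zeta$. Differentiating $\psi\cdot X^\alpha=0$ shows that $\Gamma_\alpha\zeta$ is tangent. Hence,
\begin{equation}\label{2.V}
 \mathcal V_{\alpha k}(u):=\diver(\sigma^\alpha(u)\otimes f_k)=\Psi\big(\Gamma_\alpha zf_k+X^\alpha\diver f_k\big).
\end{equation}
The $\theta$-integral differs from the It\^o integral by the drift $2\eta\theta\sum_{\alpha,k}\DD\mathcal V_{\alpha k}[\mathcal V_{\alpha k}]$. By \eqref{2.fk}, the It\^o form of \eqref{1.eq} is therefore
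\begin{equation}\label{2.ito}
 \dd u=\diver\big(\Phi(u)+\Theta(u)\big)\dd t+\sqrt{2\eta}\sum_{\alpha,k}\mathcal V_{\alpha k}(u)\dd\beta^{\alpha k},
\end{equation}
where
\[
 \Phi(u)=\Psi Gz,\qquad \Theta(u)=\theta\kappa\sum_\alpha\Psi\Gamma_\alpha^2z .
\]

\subsection{Main results}

\begin{definition}[Martingale solution]\label{def}
A {\em martingale solution} to \eqref{1.eq} consists of a stochastic basis satisfying the usual conditions, independent Brownian motions $\beta^{\alpha k}$ with respect to its filtration, and an adapted process $u$ such that, almost surely, $u$ takes values in $\overline\simplex$,
\begin{equation}\label{2.reg}
 u\in C^0([0,T];H^{-1}(\T)),\qquad \log u\in L^2(0,T;H^1(\T)),
\end{equation}
$u(0)=u^0$, and \eqref{2.ito} holds in $H^{-1}(\T)$ in integrated form.
\end{definition}

By Lemma \ref{lem.alg} below, \eqref{2.reg} implies that $\Phi(u)$, $\Theta(u)$, and $\mathcal V_{\alpha k}(u)$ belong to $L^2(Q_T)$.

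\begin{theorem}[Existence for exact square roots]\label{thm.ex}
Let (A1)--(A4) hold, let $\theta>1/2$, and suppose that
\begin{equation}\label{2.small}
 2\theta^2\omega^2\kappa\le(2\theta-1)\lambda .
\end{equation}
Then \eqref{1.eq} has a martingale solution. Every $B$ satisfying (A2) has a square root satisfying (A3)--(A4) with $\omega=0$, for which \eqref{2.small} holds for all $\eta$ and $K$.
\end{theorem}

\begin{theorem}[Existence in the Stratonovich case]\label{thm.strat}
Let (A1)--(A2) hold, and let $\theta=1/2$ and $\delta>0$. There exist $\sigma^\alpha\in C^\infty(\overline\simplex)$ of the form (A3), satisfying \eqref{1.fdr} whenever $\min_iu_i\ge\delta$, such that \eqref{1.eq} has a martingale solution for all $\eta$ and $K$. Here, $\log u$ is replaced by $\sqrt u$ in \eqref{2.reg}.
\end{theorem}

Let $\mathcal X$ be the set of all $u\in C^0([0,T];H^{-1}(\T))$ with values in $\overline\simplex$, metrized by $\sup_t\|\cdot\|_{H^{-1}}+\|\cdot\|_{L^2(Q_T)}$. For $u\in\mathcal X$ with $u(0)=u^0$ and $\sqrt u\in L^2(0,T;H^1(\T))$, and for $\phi\in C^\infty([0,T]\times\T;\R^n)$, we set
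\begin{align*}
 \ell_u(\phi)&=(u(T),\phi(T))-(u^0,\phi(0))-\int_0^T(u,\pa_t\phi)\dd t+\int_{Q_T}\Phi(u):\na\phi\,\dd x\dd t,\\
 I_\phi(u)&=\ell_u(\phi)-\int_{Q_T}\na\phi:B(u)\na\phi\,\dd x\dd t,\qquad I(u)=\sup_\phi I_\phi(u).
\end{align*}
For all other $u\in\mathcal X$, we set $I(u)=\infty$.

\begin{theorem}[Large deviations]\label{thm.ldp}
Let (A2)--(A4) hold, and let $\theta>1/2$ and $u^0\in C^\infty(\T;\simplex)$. Suppose that $K=K(\eta)\to\infty$ and $\eta K^{d+2}\to0$ as $\eta\to0$, and let $u^\eta$ be arbitrary martingale solutions to \eqref{1.eq}. Then $I$ has compact sublevel sets, and for all open $\mathcal O\subset\mathcal X$ and closed $\mathcal C\subset\mathcal X$,
\[
 \liminf_{\eta\to0}\eta\log\Prob(u^\eta\in\mathcal O)\ge-\inf_{\mathcal O}I,\qquad
 \limsup_{\eta\to0}\eta\log\Prob(u^\eta\in\mathcal C)\le-\inf_{\mathcal C}I .
\]
\end{theorem}

Since $\kappa\to0$, Theorem \ref{thm.ex} provides such solutions for small $\eta$, whatever the square root.

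\begin{theorem}[Gaussian fluctuations]\label{thm.clt}
In the setting of Theorem \ref{thm.ldp}, assume that $\eta^{1/2}K^{d+2}\to0$. Let $\bar u\in C^\infty([0,T]\times\T;\simplex)$ solve $\pa_t\bar u=\diver\Phi(\bar u)$ with $\bar u(0)=u^0$, and let $\Phi'$ be the linearization of $\Phi$ at $\bar u$. Let $\phi$ be a smooth solution to the adjoint equation, i.e., $(\pa_t\phi,v)=(\na\phi,\Phi'[v])$ for all smooth $v$ with $\sum_iv_i=0$. Then
\[
 \eta^{-1/2}\big(u^\eta(T)-\bar u(T),\phi(T)\big)
\]
converges in law to a centered Gaussian with variance $2\int_{Q_T}\na\phi:B(\bar u)\na\phi\,\dd x\dd t$.
\end{theorem}

The adjoint equation is a linear backward parabolic system, so $\phi(T)$ can be any smooth function.

\section{Operator setup}\label{sec.op}

\subsection{The noise operators}

The gradient terms that the noise contributes to the entropy balance are collected in the quadratic form
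\[
 p(\zeta)=\sum_\alpha\Big(\theta\,\zeta:\Gamma_\alpha^2\zeta-\frac12|\Gamma_\alpha\zeta|^2\Big).
\]

\begin{lemma}[Operators $\Gamma_\alpha$]\label{lem.alg}
Let (A2)--(A3) hold, let $u\in\simplex$, and let $\zeta$ be tangent.
\begin{itemize}
\item[(i)] The matrices $\Psi\Gamma_\alpha$ and $\Gamma_\alpha\Psi$ extend smoothly to $\Sp$.
\item[(ii)] If (A4) holds, then $|\Psi^{-1}\zeta|^2\le C(|\zeta|^2+\sum_\alpha|\Gamma_\alpha\zeta|^2)$.
\item[(iii)] If $\theta=1/2$ and $\omega=0$, then $p(\zeta)=0$. If $\theta>1/2$, then
\[
 p(\zeta)\ge\frac{2\theta-1}{4}\sum_\alpha|\Gamma_\alpha\zeta|^2-\frac{\theta^2\omega^2}{2\theta-1}|\zeta|^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is clear from the definition. Since $G_{ii}\ge\lambda|Pe_i|^2=\lambda(1-u_i)$, Assumption (A4) gives
\[
 \sum_\alpha|\Psi^{-1}\diag(X^\alpha)\zeta|^2=\sum_i\frac{G_{ii}}{u_i}|\zeta_i|^2\ge\lambda\big(|\Psi^{-1}\zeta|^2-|\zeta|^2\big).
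\]
As $\DD X^\alpha$ is bounded, (ii) follows. The singular part of $\Gamma_\alpha$ is diagonal. Hence, for tangent $\zeta$ and $\zeta'$, we have $\zeta':\Gamma_\alpha\zeta-\zeta:\Gamma_\alpha\zeta'=\zeta':\Omega_\alpha\zeta$. The choice $\zeta'=\Gamma_\alpha\zeta$ leads to
\begin{equation}\label{3.p}
 p(\zeta)=\Big(\theta-\frac12\Big)\sum_\alpha|\Gamma_\alpha\zeta|^2-\theta\sum_\alpha\Gamma_\alpha\zeta:\Omega_\alpha\zeta,
\end{equation}
and Young's inequality yields (iii).
\end{proof}

\begin{lemma}[Gradient square roots]\label{lem.nash}
Let (A2) hold.
\begin{itemize}
\item[(i)] There are fields $X^\alpha$ satisfying (A3)--(A4) with $\omega=0$.
\item[(ii)] For $\delta>0$, there are fields $X^\alpha$ satisfying (A3) with $\omega=0$ such that $\sigma^\alpha\in C^\infty(\overline\simplex)$, $\Gamma_\alpha$ extends smoothly to $\Sp$, and \eqref{1.fdr} holds if $\min_iu_i\ge\delta$.
\end{itemize}
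\end{lemma}

\begin{proof}
By Nash's theorem \cite{Nas56}, every compact $C^\infty$ Riemannian manifold has a $C^\infty$ isometric embedding into some $\R^N$. Applied to $(\Sp,G)$, it gives a smooth map $q:\Sp\to\R^N$ with $|\DD q\,\zeta|^2=\zeta\cdot G\zeta$ for all tangent $\zeta$. Let $X^\alpha$ be the gradient of $q^\alpha$ with respect to the round metric. Then $\sum_\alpha X^\alpha\otimes X^\alpha$ and $G$ agree on $\psi^\perp$, and both annihilate $\psi$. This proves (i).

For (ii), extend $q$ homogeneously of degree zero, and choose a smooth function $\chi>0$ with $\chi(s)=\sqrt s$ for $s\ge\delta/2$. Set $\hat q(u)=q(\chi(u_1),\ldots,\chi(u_n))$, and let $X^\alpha$ be the gradient on $\Sp$ of $\psi\mapsto\hat q^\alpha(\psi_1^2,\ldots,\psi_n^2)$. Then
\[
 X_i^\alpha=2\psi_i\big(\pa_i\hat q^\alpha(u)-u\cdot\na\hat q^\alpha(u)\big),
\]
which implies the smoothness claims. If $\min_iu_i\ge\delta$, these fields equal those of (i).
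\end{proof}

\subsection{The regularization operator}

This subsection adapts \cite[Sections 3--4]{BHJ24} to the simplex. Fix an integer $m>d/2+1$. Let $V=H^m(\T;\R^n)$, and let $\Lambda=(1-\Delta)^m:V\to V'$ be its Riesz map. For $w\in\R^n$, set
\[
 h^*(w)=\log\sum_ie^{w_i},\qquad u(w)=\na h^*(w)\in\simplex .
\]
Then $u'(w)=\Psi P\Psi$, and $w-\log u(w)$ is a multiple of $\mathbf 1=(1,\ldots,1)$.

\begin{lemma}[Operator $R_\eps$]\label{lem.R}
For $\eps>0$, the map $w\mapsto u(w)+\eps\Lambda w$ from $V$ to $V'$ has a Lipschitz continuous inverse $R_\eps$. The functional
\[
 \mathcal H_\eps(v)=H(u(w))+\frac\eps2\|w\|_V^2,\qquad w=R_\eps(v),
\]
is twice differentiable on $V'$, with $\DD\mathcal H_\eps=R_\eps$ and Lipschitz continuous $\DD^2\mathcal H_\eps$. Moreover, $\mathcal H_\eps(u^0)\le0$, and for all $\zeta\in L^2(\T;\R^n)$ that are tangent at $\psi=\sqrt{u(w)}$,
\begin{equation}\label{3.hess}
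 \DD^2\mathcal H_\eps(v)[\Psi\zeta,\Psi\zeta]\le\|\zeta\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The functional $w\mapsto\int_{\T}h^*(w)\dd x+\frac\eps2\|w\|_V^2$ is smooth and uniformly convex on $V\subset L^\infty(\T)$, and its derivative is the given map. Its Hessian $u'(w)+\eps\Lambda\ge\eps\Lambda$ is Lipschitz continuous in $w$, because $u''$ is bounded. Hence, $R_\eps$ exists, and both $R_\eps$ and $\DD R_\eps=(u'(w)+\eps\Lambda)^{-1}$ are Lipschitz continuous.

Since $u(w)\cdot w-h^*(w)=u(w)\cdot\log u(w)$, the Legendre transform of this functional is $\mathcal H_\eps$. Thus, $\DD\mathcal H_\eps=R_\eps$. The inequality $u^0\cdot w\le h^*(w)$ shows that $\mathcal H_\eps(u^0)\le0$. Finally, the left-hand side of \eqref{3.hess} equals
\[
 \sup_{b\in V}\big\{2(\zeta,P\Psi b)-\|P\Psi b\|^2-\eps\|b\|_V^2\big\}\le\|\zeta\|^2 .\qedhere
\]
\end{proof}

\section{Existence of approximate solutions}\label{sec.approx}

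We treat the two existence theorems together. In the case of Theorem \ref{thm.ex}, we set $Y=\na\log u=\Psi^{-1}z$. In the case of Theorem \ref{thm.strat}, we take the fields of Lemma \ref{lem.nash}(ii) and set $Y=z$. By Lemma \ref{lem.alg} and \eqref{2.small}, there are in both cases a constant $c>0$ and a smooth matrix function $\mathsf b$ on $\Sp$ such that
\begin{equation}\label{4.Y}
 z:Gz+\kappa p(z)\ge c|Y|^2\ge c|z|^2,\qquad \Phi(u)+\Theta(u)=\mathsf b(\psi)Y .
\end{equation}
In the first case, the last identity uses $\Psi\Gamma_\alpha^2z=(\Psi\Gamma_\alpha)(\Gamma_\alpha\Psi)Y$. In this section and the next, constants may depend on $\eta$ and $K$ but not on $\eps\in(0,1)$.

With $w_\eps=R_\eps(v_\eps)$ and $u_\eps=u(w_\eps)$, we consider the equation
\begin{equation}\label{4.eq}
 v_\eps(t)=u^0+\int_0^t\diver\big(\mathsf b(\psi_\eps)Y_\eps\big)\dd s+M_\eps(t),\qquad
 M_\eps=\sqrt{2\eta}\sum_{\alpha,k}\int_0^\cdot\mathcal V_{\alpha k}(u_\eps)\dd\beta^{\alpha k}.
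\end{equation}

\begin{proposition}[Entropy inequality]\label{prop.app}
Equation \eqref{4.eq} has a unique continuous adapted solution in $V'$ on $[0,T]$, and
\begin{equation}\label{4.est}
 \eps\,\E\sup_{t\le T}\|w_\eps(t)\|_V^2+\E\|Y_\eps\|_{L^2(Q_T)}^2\le C .
\end{equation}
\end{proposition}

\begin{proof}
The flux is a smooth function of $w_\eps$ times $\na w_\eps$, and $V\subset W^{1,\infty}(\T)$. By Lemma \ref{lem.R}, the coefficients of \eqref{4.eq} are Lipschitz continuous on bounded subsets of $V'$. So there is a unique solution up to the limit of the times $\tau_R=T\wedge\inf\{t:\|v_\eps(t)\|_{V'}\ge R\}$.

We apply the It\^o formula in Hilbert spaces \cite[Section 4.4]{DaZa14} to $\mathcal H_\eps(v_\eps)$. The columns of $\Phi$, $\Theta$, and $\sigma^\alpha$ are orthogonal to $\mathbf 1$. When they are paired with $\na w_\eps$, we may therefore replace $\na w_\eps$ by $\Psi_\eps^{-1}z_\eps$. The drift then contributes
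\[
 -\int_{\T}\Big(z_\eps:Gz_\eps+\theta\kappa\sum_\alpha z_\eps:\Gamma_\alpha^2z_\eps\Big)\dd x .
\]
By \eqref{2.fk}, \eqref{2.V}, and \eqref{3.hess}, the second-order term is at most
\[
 \frac12\sum_\alpha\big(\kappa\|\Gamma_\alpha z_\eps\|^2+\kappa'\|X^\alpha\|^2\big).
\]
Adding both terms and using \eqref{4.Y}, we find for $t\le\tau_R$ that
\[
 \mathcal H_\eps(v_\eps(t))+c\int_0^t\|Y_\eps\|^2\dd s\le Ct-\sqrt{2\eta}\sum_{\alpha,k}\int_0^t(z_\eps^TX^\alpha,f_k)\dd\beta^{\alpha k}.
\]
By the Burkholder--Davis--Gundy inequality, the expected supremum of the martingale is at most $C\E(\int_0^{\tau_R}\|Y_\eps\|^2\dd s)^{1/2}$. This term can be absorbed. Since $H\ge-\log n$, we obtain \eqref{4.est} on $[0,\tau_R]$, uniformly in $R$. The bound $\|v_\eps\|_{V'}\le C+\eps\|w_\eps\|_V$ then excludes explosion, and we let $R\to\infty$.
\end{proof}

\section{Proof of Theorems \ref{thm.ex} and \ref{thm.strat}}\label{sec.ex}

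\subsection{Tightness of the laws}

By \eqref{4.est}, the drift integral in \eqref{4.eq} is bounded in $L^2(\Omega;C^{1/2}([0,T];H^{-1}))$. Since $\sigma^\alpha$ is bounded, $\|\mathcal V_{\alpha k}(u_\eps)\|_{H^{-1}}\le C$. Kolmogorov's criterion shows that $M_\eps$ is bounded in $L^r(\Omega;C^{1/4}([0,T];H^{-1}))$ for every $r<\infty$. The embedding $H^{-1}\subset V'$ is compact. Thus, with $\beta=(\beta^{\alpha k})$, the laws of $(v_\eps,M_\eps,\beta)$ are tight in a product of spaces of continuous paths with values in $V'$, $V'$, and a Euclidean space.

By Skorokhod's theorem, we may pass to a subsequence and a new probability space on which $(v_\eps,M_\eps,\beta_\eps)$ converges almost surely to some $(u,M,\beta)$. We again set $w_\eps=R_\eps(v_\eps)$ and $u_\eps=u(w_\eps)$. Estimate \eqref{4.est} and the first identity in \eqref{4.eq} depend only on the laws, so they remain valid.

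\subsection{Convergence of $(u_\eps)$}

We have
\[
 \E\sup_t\|v_\eps-u_\eps\|_{V'}^2=\eps^2\,\E\sup_t\|w_\eps\|_V^2\le C\eps .
\]
As $u_\eps$ is bounded, it follows that $u_\eps\to u$ in $L^2(\Omega;C^0([0,T];V'))$. In particular, $u$ takes values in $\overline\simplex$ and is continuous in $H^{-1}$. Moreover, $\int_{\T}u(t)\dd x=\int_{\T}u^0\dd x$. Interpolation with the bound for $\na u_\eps$ from \eqref{4.est} yields
\begin{equation}\label{5.strong}
 u_\eps\to u,\quad\psi_\eps\to\psi\quad\mbox{strongly in }L^2(\Omega\times Q_T).
\end{equation}
Along a subsequence, $Y_\eps\rightharpoonup Y$ weakly in $L^2(\Omega\times Q_T)$. In the case of Theorem \ref{thm.strat}, \eqref{5.strong} shows that $Y=2\na\psi$.

In the case of Theorem \ref{thm.ex}, we have $|\na\log(u_{\eps,i}+s)|\le|Y_\eps|$ for $s\in(0,1)$. Hence, $\na\log(u_i+s)$ is bounded in $L^2(\Omega\times Q_T)$, uniformly in $s$. Let $\mu_i=\int_{\T}u_i^0\dd x>0$. Since $u_i\le1$, the set $\{u_i(t)\ge\mu_i/2\}$ has measure at least $\mu_i/2$, and $\log(u_i+s)$ is uniformly bounded there. The Poincar\'e inequality and the limit $s\to0$ give
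\[
 \log u_i\in L^2(\Omega\times(0,T);H^1(\T)).
\]
In particular, $u_i>0$ almost everywhere. Passing to the limit in $\na u_\eps=\Psi_\eps^2Y_\eps$ shows that $Y=\na\log u$.

In both cases, $\mathsf b(\psi_\eps)Y_\eps\rightharpoonup\mathsf b(\psi)Y=\Phi(u)+\Theta(u)$ weakly in $L^2(\Omega\times Q_T)$. Therefore,
\[
 u(t)=u^0+\int_0^t\diver(\Phi(u)+\Theta(u))\dd s+M(t).
\]

We identify $M$ by the method of \cite{BrOn13}. Let $\phi\in C^\infty(\T;\R^n)$, and set
\[
 m_\eps=\langle M_\eps,\phi\rangle,\qquad g_\eps^{\alpha k}=-\sqrt{2\eta}\,(\sigma^\alpha(u_\eps)\otimes f_k,\na\phi).
\]
The processes
\[
 m_\eps,\quad m_\eps^2-\sum_{\alpha,k}\int_0^\cdot|g_\eps^{\alpha k}|^2\dd s,\quad
 m_\eps\beta_\eps^{\alpha k}-\int_0^\cdot g_\eps^{\alpha k}\dd s,\quad
 \beta_\eps,\quad\beta_\eps\otimes\beta_\eps-t\,\mathrm{Id}
\]
are martingales for the filtration of $(v_\eps,M_\eps,\beta_\eps)$. They have uniformly bounded moments of every order, and they converge in probability by \eqref{5.strong}. We test the martingale identities with bounded continuous functionals of the past and let $\eps\to0$. This shows that the limits are martingales for the filtration of $(u,M,\beta)$ and, by continuity, for its usual augmentation.

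By L\'evy's theorem, $\beta$ is a Brownian motion. The martingale $\langle M,\phi\rangle-\sum_{\alpha,k}\int_0^\cdot g^{\alpha k}\dd\beta^{\alpha k}$ has zero quadratic variation and hence vanishes. Thus, $u$ is a martingale solution. Together with Lemma \ref{lem.nash}, this proves both theorems. \qed

\section{Entropy estimates for martingale solutions}\label{sec.ent}

From now on, (A2)--(A4) hold, $\theta>1/2$ is fixed, and $u$ is any martingale solution. Constants are independent of $\eta$, $K$, and $u$. Lemma \ref{lem.alg}(i) implies that
\begin{equation}\label{6.Theta}
 |\Phi(u)|\le C|z|,\qquad|\Theta(u)|\le C\kappa\sum_\alpha|\Gamma_\alpha z| .
\end{equation}

\begin{proposition}[Entropy identity]\label{prop.id}
Almost surely, for all $t\le T$,
\[
 H(u(t))+\int_{Q_t}\big(z:Gz+\kappa p(z)\big)\dd x\dd s=H(u^0)+\frac{\kappa'}2\int_{Q_t}\operatorname{tr}G\,\dd x\dd s+Z(t),
\]
where $Z=-\sqrt{2\eta}\sum_{\alpha,k}\int_0^\cdot(z^TX^\alpha,f_k)\dd\beta^{\alpha k}$.
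\end{proposition}

\begin{proof}
Let $h_r(s)=(s+r)\log(s+r)$ for $r>0$. We mollify \eqref{2.ito} in $x$, apply the scalar It\^o formula to $h_r$, and integrate over $\T$. The mollifier can be removed, because $h_r$ is smooth on $[0,1]$ and $\na u$, $\Phi$, $\Theta$, $\mathcal V_{\alpha k}\in L^2(Q_T)$ almost surely. By \eqref{2.fk} and \eqref{2.V}, we obtain
\begin{align*}
 \dd\sum_i\int_{\T}h_r(u_i)\dd x&=-\big(\na\log(u+r),\Phi+\Theta\big)\dd t
 -\sqrt{2\eta}\sum_{\alpha,k}\big(\na\log(u+r),\sigma^\alpha\otimes f_k\big)\dd\beta^{\alpha k}\\
 &\quad+\frac12\sum_{i,\alpha}\int_{\T}\frac{u_i}{u_i+r}\big(\kappa|(\Gamma_\alpha z)_i|^2+\kappa'|X_i^\alpha|^2\big)\dd x\dd t .
\end{align*}
As $r\to0$, we have $\na\log(u+r)\to\Psi^{-1}z$ in $L^2(Q_T)$ almost surely, and $|\Gamma_\alpha z|\le C|\na\log u|$. Hence, all terms converge in probability, uniformly in time.
\end{proof}

Next, let $\bar u\in C^\infty([0,T]\times\T;\simplex)$ and $b^\alpha\in C^\infty([0,T]\times\T;\R^d)$ satisfy the controlled equation
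\begin{equation}\label{6.ctrl}
 \pa_t\bar u=\diver(\bar\Psi\bar y),\qquad\bar y=G(\bar\psi)\bar z+\sqrt2\sum_\alpha X^\alpha(\bar\psi)\otimes b^\alpha,\qquad\bar u(0)=u^0 .
\end{equation}
By Girsanov's theorem, there is a probability measure $\widetilde\Prob$, equivalent to $\Prob$, under which the processes $\beta^{\alpha k}-\eta^{-1/2}\int_0^\cdot(b^\alpha,f_k)\dd s$ are independent Brownian motions. With $b=(b^\alpha)$, its relative entropy is
\begin{equation}\label{6.Ent}
 \operatorname{Ent}(\widetilde\Prob|\Prob)=\frac1{2\eta}\|\Pi_Kb\|_{L^2(Q_T)}^2 .
\end{equation}

\begin{proposition}[Stability of smooth paths]\label{prop.stab}
There is a constant $C$, depending on $\bar u$ and $b$, such that for sufficiently small $\kappa$,
\begin{align*}
 \widetilde\E\sup_{t\le T}\|u-\bar u\|_{H^{-1}}^2&+\widetilde\E\int_0^T\Big(\|\psi-\bar\psi\|_{H^1}^2+\kappa\sum_\alpha\|\Gamma_\alpha z\|^2\Big)\dd t\\
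 &\le C\big(\kappa+\kappa'+\|b-\Pi_Kb\|_{L^2(Q_T)}^2\big).
\end{align*}
\end{proposition}

\begin{proof}
Under $\widetilde\Prob$, the flux in \eqref{2.ito} becomes $\Psi y+\Theta$, where
\[
 y=G(\psi)z+\sqrt2\sum_\alpha X^\alpha(\psi)\otimes\Pi_Kb^\alpha .
\]
In Proposition \ref{prop.id}, the term $z:Gz$ becomes $z:y$. We use the relative entropy
\[
 H(u|\bar u)=H(u)-(u,\log\bar u)\ge\|\psi-\bar\psi\|^2 ,
\]
which is bounded and vanishes at $t=0$.

Set $S=\Psi\bar\Psi^{-1}$ and $\zeta=z-S\bar z$. Then $\Psi\na\log\bar u=S\bar z$ and $\na(u_i/\bar u_i)=\bar\psi_i^{-1}(S\zeta)_i$. Equation \eqref{6.ctrl} thus gives $-(u,\pa_t\log\bar u)=(\zeta,S\bar y)$. Consequently, up to a local $\widetilde\Prob$-martingale, $H(u|\bar u)$ is the space-time integral of
\begin{equation}\label{6.drift}
 -\zeta:(y-S\bar y)-\kappa p(z)+\na\log\bar u:\Theta+\frac{\kappa'}2\operatorname{tr}G .
\end{equation}

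The expressions
\[
 G(\psi)S\bar z+\sqrt2\sum_\alpha X^\alpha(\psi)\otimes b^\alpha-S\bar y\qquad\mbox{and}\qquad\zeta^T\psi=-(S\bar z)^T\psi
\]
are Lipschitz functions of $\psi$ that vanish at $\psi=\bar\psi$. Therefore,
\begin{equation}\label{6.y}
 |y-S\bar y-G\zeta|\le C\big(|\psi-\bar\psi|+|b-\Pi_Kb|\big),\qquad\zeta:G\zeta\ge\lambda|\zeta|^2-C|\psi-\bar\psi|^2 .
\end{equation}
We combine these bounds with Lemma \ref{lem.alg}(iii), estimate \eqref{6.Theta}, and $|z|\le|\zeta|+C$. For small $\kappa$, Young's inequality shows that \eqref{6.drift} is at most
\[
 -\frac\lambda4|\zeta|^2-\frac{2\theta-1}8\kappa\sum_\alpha|\Gamma_\alpha z|^2+C\big(|\psi-\bar\psi|^2+|b-\Pi_Kb|^2+\kappa+\kappa'\big).
\]
We localize, take expectations, and apply the lemmas of Fatou and Gronwall. Since $|z-\bar z|\le|\zeta|+C|\psi-\bar\psi|$, this proves the bound for the time integral in the statement.

Finally, $u-\bar u$ is the sum of $\int_0^\cdot\diver(\Psi y-\bar\Psi\bar y+\Theta)\dd s$ and a martingale. By \eqref{6.Theta} and \eqref{6.y}, the flux is controlled in $L^2$ by the terms just estimated. By Doob's inequality and \eqref{2.fk}, the expected supremum of the squared $H^{-1}$ norm of the martingale is at most $C\kappa$.
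\end{proof}

\section{Proof of Theorems \ref{thm.ldp} and \ref{thm.clt}}\label{sec.lim}

We write $u=u^\eta$ and take $\eta\le1$ so small that $\kappa+\kappa'\le1$ and \eqref{2.small} hold. For smooth $\phi$, equation \eqref{2.ito} gives
\begin{equation}\label{7.M}
 M^\phi:=\ell_u(\phi)+\int_{Q_T}\Theta:\na\phi\,\dd x\dd t=-\sqrt{2\eta}\sum_{\alpha,k}\int_0^T\big((\na\phi)^T\sigma^\alpha(u),f_k\big)\dd\beta^{\alpha k}.
\end{equation}
By Bessel's inequality and \eqref{1.fdr}, the quadratic variation of this stochastic integral is at most $2\eta\int_{Q_T}\na\phi:B(u)\na\phi\,\dd x\dd t$.

\subsection{Exponential tightness}

Set
\[
 \mathcal E=\int_0^T\Big(\|z\|^2+\kappa\sum_\alpha\|\Gamma_\alpha z\|^2\Big)\dd t .
\]

\begin{lemma}\label{lem.tight}
For each $R\ge1$, there is a compact set $\mathcal K_R\subset\mathcal X$ on which every $I_\phi$ is defined and continuous, such that
\[
 \Prob\big(u\notin\mathcal K_R\mbox{ or }\mathcal E>R\big)\le Ce^{(C-cR)/\eta}
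\]
with constants $c,C>0$ independent of $R$.
\end{lemma}

\begin{proof}
Proposition \ref{prop.id} and Lemma \ref{lem.alg}(iii) give $c_1\mathcal E\le C+Z(T)$, while $\langle Z\rangle_T\le C_1\eta\mathcal E$. The process $\exp(aZ/\eta-a^2\langle Z\rangle/(2\eta^2))$ is a supermartingale. With $a=c_1/C_1$, we infer that
\[
 \E\exp\Big(\frac{ac_1}{2\eta}\mathcal E\Big)\le e^{C/\eta}.
\]
This bounds the probability of $\{\mathcal E>R\}$.

Let $(\phi_j)_{j\ge1}$ be the trigonometric basis of $L^2(\T;\R^n)$. On $\{\mathcal E\le R\}$, the drift part of $(u,\phi_j)$ has $C^{1/4}$ seminorm at most $C_j\sqrt R$, by \eqref{6.Theta}. The quadratic variation of the martingale part grows at rate at most $\eta c_j$. Hence, this part equals $\sqrt{\eta c_j}\,\mathsf B(\tau(t))$ for a Brownian motion $\mathsf B$ and a $1$-Lipschitz time change $\tau$. The $C^{1/4}([0,T])$ seminorm of $\mathsf B$ has Gaussian tails by Fernique's theorem. After enlarging $C_j$, the seminorm of the martingale part therefore exceeds $C_j\sqrt{R+j}$ with probability at most $Ce^{-(R+j)/\eta}$.

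Let $\mathcal K_R$ consist of all $u\in\mathcal X$ with
\[
 u(0)=u^0,\qquad\|z\|_{L^2(Q_T)}^2\le R,\qquad[(u,\phi_j)]_{C^{1/4}}\le2C_j\sqrt{R+j}\quad\mbox{for all }j .
\]
Summation over $j$ proves the probability bound. By the Arzel\`a--Ascoli theorem and the boundedness of $\simplex$, this set is compact in $C^0([0,T];H^{-1})$. Interpolation with the gradient bound gives compactness in $\mathcal X$. Along a convergent sequence in $\mathcal K_R$, $\psi$ converges strongly and $z$ converges weakly in $L^2(Q_T)$. Thus, $I_\phi$ is continuous on $\mathcal K_R$.
\end{proof}

\subsection{The upper bound}

Let $\mathcal C$ be closed, and let $a<\inf_{\mathcal C}I$. The relatively open sets $U_\phi=\{I_\phi>a\}\cap\mathcal K_R$ cover the compact set $\mathcal C\cap\mathcal K_R$, so finitely many of them suffice. On the event $\{u\in U_\phi,\ \mathcal E\le R\}$, we deduce from \eqref{6.Theta} and \eqref{7.M} that
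\[
 M^\phi-\int_{Q_T}\na\phi:B(u)\na\phi\,\dd x\dd t\ge a-C_\phi\sqrt{\kappa R}.
\]
By the bound on the quadratic variation, the exponential of $1/\eta$ times the left-hand side has expectation at most one. The event therefore has probability at most $\exp(-(a-C_\phi\sqrt{\kappa R})/\eta)$. Since $\kappa\to0$, Lemma \ref{lem.tight} gives
\[
 \limsup_{\eta\to0}\eta\log\Prob(u\in\mathcal C)\le\max\{-a,\,C-cR\}.
\]
We let $R\to\infty$ and then $a\to\inf_{\mathcal C}I$.

\subsection{The lower bound}

The following lemma takes the place of a uniqueness theorem for the controlled equation. Its proof is given in Appendix \ref{sec.app}.

\begin{lemma}[Density of smooth paths]\label{lem.dense}
Let $v\in\mathcal X$ and $I(v)<\infty$. Then there are smooth solutions $(\bar u_j,b_j)$ to \eqref{6.ctrl}, with $\bar u_j$ taking values in $\simplex$, such that $\bar u_j\to v$ in $\mathcal X$ and
\[
 \limsup_{j\to\infty}\frac12\|b_j\|_{L^2(Q_T)}^2\le I(v).
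\]
\end{lemma}

Let $\mathcal O$ be open, and let $v\in\math O$ satisfy $I(v)<\infty$. Take $(\bar u,b)=(\bar u_j,b_j)$ with $j$ so large that $\bar u\in\mathcal O$. Since $\kappa+\kappa'\to0$ and $K\to\infty$, Proposition \ref{prop.stab} shows that $\widetilde\Prob(u\in\mathcal O)\to1$. Jensen's inequality and $s\log s\ge-1/e$ yield
\[
 \log\frac{\Prob(u\in\mathcal O)}{\widetilde\Prob(u\in\mathcal O)}\ge-\frac{\operatorname{Ent}(\widetilde\Prob|\Prob)+1/e}{\widetilde\Prob(u\in\mathcal O)} .
\]
By \eqref{6.Ent}, $\liminf_{\eta\to0}\eta\log\Prob(u\in\mathcal O)\ge-\frac12\|b_j\|^2_{L^2(Q_T)}$. Letting $j\to\infty$ and optimizing over $v$ gives the lower bound.

We apply this bound to $\mathcal X\setminus\mathcal K_R$ and the solutions from Theorem \ref{thm.ex}. By Lemma \ref{lem.tight}, $I\ge cR-C$ outside $\mathcal K_R$. Every sublevel set of $I$ thus lies in some $\mathcal K_R$, where $I$ is a supremum of continuous functions. Hence, the sublevel sets are compact, and Theorem \ref{thm.ldp} is proved. \qed

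\subsection{Gaussian fluctuations}

We use Proposition \ref{prop.stab} with $b=0$, so that $\widetilde\Prob=\Prob$. Set $e=\psi-\bar\psi$ and $\mathcal R=\Phi(u)-\Phi(\bar u)-\Phi'[u-\bar u]$. The flux $\Phi$ is smooth in $\psi$ and linear in $\na\psi$, and $u_i-\bar u_i=2\bar\psi_ie_i+e_i^2$. Taylor's formula gives $|\mathcal R|\le C|e|(|e|+|\na e|)$. Together with \eqref{6.Theta}, this implies that
\[
 \E\|\mathcal R\|_{L^1(Q_T)}+\E\|\Theta\|_{L^1(Q_T)}\le C(\kappa+\kappa')=o(\eta^{1/2}).
\]
By \eqref{7.M} and the adjoint equation,
\[
 (u(T)-\bar u(T),\phi(T))=M^\phi-\int_{Q_T}(\mathcal R+\Theta):\na\phi\,\dd x\dd t .
\]
By It\^o's isometry and Bessel's inequality, replacing $\sigma^\alpha(u)$ by $\sigma^\alpha(\bar u)$ in $\eta^{-1/2}M^\phi$ causes a mean square error of at most $C\E\|e\|_{L^2(Q_T)}^2\to0$. The resulting random variable is a centered Gaussian with variance
\[
 2\sum_\alpha\big\|\Pi_K\big((\na\phi)^T\sigma^\alpha(\bar u)\big)\big\|_{L^2(Q_T)}^2\to2\int_{Q_T}\na\phi:B(\bar u)\na\phi\,\dd x\dd t .
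\]
This proves Theorem \ref{thm.clt}. \qed

\section{Discussion of the noise terms}\label{sec.noise}

\begin{lemma}[Maxwell--Stefan system]
System \eqref{1.MS} satisfies (A2). With $\zeta^{ij}=D_{ij}^{-1/2}(\psi_je_i-\psi_ie_j)$, the fields $X^{ij}=G\zeta^{ij}$, $i<j$, satisfy (A3)--(A4).
\end{lemma}

\begin{proof}
Set $F=\sum_{i<j}\zeta^{ij}\otimes\zeta^{ij}$. Then $F\psi=0$, and Lagrange's identity gives $y\cdot Fy\ge|Py|^2/\max D_{ij}$. Writing $J=\Psi y$, the algebraic relations in \eqref{1.MS} become $z=-Fy$ with tangent $y$. Hence, $J=-\Psi Gz$ with the smooth matrix
\[
 G=(F+\psi\otimes\psi)^{-1}-\psi\otimes\psi ,
\]
which is the inverse of $F$ on $\psi^\perp$. If $\psi_i=0$, then $e_i$ is an eigenvector of $F$ and hence of $G$. This shows (A2). Finally, $\sum_{i<j}X^{ij}\otimes X^{ij}=GFG=G$.
\end{proof}

This noise arises from adding a random force to each pairwise friction term in \eqref{1.MS}. A second example is the exchange model
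\[
 \pa_tu_i=\diver\sum_{j\ne i}a_{ij}(u_j\na u_i-u_i\na u_j),\qquad\sigma^{ij}=\sqrt{a_{ij}u_iu_j}\,(e_i-e_j),
\]
with $a_{ij}=a_{ji}>0$. It corresponds to $G=F$ with $D_{ij}=1/a_{ij}$. Theorems \ref{thm.ldp} and \ref{thm.clt} apply to both examples with these standard noises.

The gradient condition of Lemma \ref{lem.nash} is forced by the entropy balance.

\begin{lemma}[Necessity of gradient fields]
Let $\theta=1/2$ and $u\in\simplex$. Then $p(\zeta)\ge0$ for all tangent $\zeta$ if and only if $\Omega_\alpha(\psi)=0$ for all $\alpha$.
\end{lemma}

\begin{proof}
On $\psi^\perp$, the antisymmetric part of $\Gamma_\alpha$ is $\Omega_\alpha/2$. By \eqref{3.p}, the trace of the quadratic form $p$ on $\psi^\perp$ equals $-\frac14\sum_\alpha\Omega_\alpha:\Omega_\alpha$. So $p\ge0$ implies that $\Omega_\alpha=0$. The converse follows from \eqref{3.p}.
\end{proof}

Thus, for any other square root, the Stratonovich dissipation $z:Gz+\kappa p(z)$ takes negative values when $\kappa$ is large.

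\begin{remark}[The threshold $\theta=1/2$]\rm
If (A4) holds and $\theta<1/2$, then \eqref{3.p} and Lemma \ref{lem.alg}(ii) show that $p(Pe_1)\to-\infty$ as $u_1\to0$. The entropy dissipation is then indefinite for every $\kappa>0$. For $\theta=1/2$ and an exact gradient square root, the entropy balance formally closes. However, it no longer bounds $\na\log u$, which appears in $\Theta$. The existence of solutions in this borderline case remains open.
\end{remark}

\appendix
\section{Proof of Lemma \ref{lem.dense}}\label{sec.app}

We write $u$ instead of $v$. Let $G^{-1}$ denote the inverse of $G$ on $\psi^\perp$, extended by zero. It depends smoothly on $\psi\in\Sp$.

{\em Step 1: Representation of the flux.} Scaling $\phi$ in the definition of $I$ gives
\[
 \ell_u(\phi)^2\le4I(u)\|G^{1/2}\Psi\na\phi\|_{L^2(Q_T)}^2 .
\]
By the Riesz theorem, there is $\gamma$ in the $L^2(Q_T)$ closure of $\{G^{1/2}\Psi\na\phi\}$ such that $\|\gamma\|_{L^2(Q_T)}^2\le4I(u)$ and $\ell_u(\phi)=-\int_{Q_T}\gamma:G^{1/2}\Psi\na\phi\,\dd x\dd t$. With $g=G^{1/2}\gamma$, this means that
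\[
 \pa_tu=\diver(\Psi y),\qquad y=Gz+g,\qquad\int_{Q_T}g:G^{-1}g\,\dd x\dd t\le4I(u),
\]
and $y\in L^2(Q_T)$ is tangent.

On $\{u_i=0\}$, the vector $e_i$ is an eigenvector of $G$ by (A2). So the $i$th rows of $\gamma$ and $g$ vanish almost everywhere on this set. The same is true for $z$, since $\psi\in L^2(0,T;H^1)$, and hence also for $y$.

{\em Step 2: Smoothing.} For $t<0$, extend $u$ by $u^0$ and $y$ by zero. The continuity equation remains valid. Let $\rho_r$ be a product mollifier of width $r$ in space and time, with time support in $(0,r)$. Set $a=\sqrt r$ and
\begin{align*}
 u^*&=u^0+\frac{1-a}a(u^0-\rho_r*u^0),\\
 \bar u&=(1-a)\rho_r*u+au^*,\qquad\bar y=(1-a)\bar\Psi^{-1}\rho_r*(\Psi y).
\end{align*}
The function $u^*$ does not depend on time, its components add up to one, and $u^*\to u^0$ in $C^1(\T)$ as $r\to0$. For small $r$, the path $\bar u$ is therefore smooth with values in $\simplex$. Moreover, $\bar u(0)=u^0$, $\pa_t\bar u=\diver(\bar\Psi\bar y)$, the field $\bar y$ is tangent at $\bar\psi$, and $\bar u\to u$ in $\mathcal X$.

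{\em Step 3: Strong convergence.} By the Cauchy--Schwarz inequality,
\[
 |\bar y_i|^2\le\rho_r*|y_i|^2,\qquad|\bar z_i|^2=\frac{|\na\bar u_i|^2}{\bar u_i}\le\rho_r*|z_i|^2+a\frac{|\na u_i^*|^2}{u_i^*}.
\]
Hence, $\limsup_{r\to0}\|\bar y_i\|_{L^2(Q_T)}\le\|y_i\|_{L^2(Q_T)}$, and likewise for $\bar z_i$. Since $\bar\Psi\bar y\to\Psi y$, every weak limit point of $\bar y_i$ equals $y_i$ on $\{u_i>0\}$. As $y_i=0$ on $\{u_i=0\}$, the norm bound forces $\bar y_i\to y_i$ strongly in $L^2(Q_T)$. The same argument gives $\bar z\to z$. Consequently, $\bar g:=\bar y-G(\bar\psi)\bar z\to g$ strongly in $L^2(Q_T)$.

{\em Step 4: The control.} Set $b^\alpha=2^{-1/2}(G^{-1}(\bar\psi)\bar g)^TX^\alpha(\bar\psi)$. By (A4), we have $\sqrt2\sum_\alpha X^\alpha(\bar\psi)\otimes b^\alpha=\bar g$, so \eqref{6.ctrl} holds. Finally, since $G^{-1}$ is bounded and continuous,
\[
 \frac12\|b\|_{L^2(Q_T)}^2=\frac14\int_{Q_T}\bar g:G^{-1}(\bar\psi)\bar g\,\dd x\dd t\to\frac14\int_{Q_T}g:G^{-1}(\psi)g\,\dd x\dd t\le I(u).
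\]
This proves the lemma. \qed

\end{document}
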